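\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\Co}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\COL}{\mathcal{COL}}
\newcommand{\imp}{\Rightarrow}
\renewcommand{\phi}{\varphi}

\title{Only Knowing and Common Knowledge with Introspection:\\ Canonical Structures, Completeness and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cramer, Pollaci and Bogaerts built a Kripke structure with common knowledge in which every formula can be all that an agent knows. They left negative introspection open, and gave neither a completeness theorem nor a decision procedure. We construct a canonical structure for every mixture of K, KD, K45 and KD45 agents, in which an introspective agent can only know any satisfiable objective formula, in exactly one way. We axiomatize its logic completely and decide it in exponential time, which is optimal. Over an infinite vocabulary, the case of K agents is exactly their logic, so that logic is axiomatized and EXPTIME-complete. Finally, we show that their theorem on positive introspection and their conjecture on truthful agents fail as stated. We prove a corrected form of the conjecture in a decidable logic of S5 agents.
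\end{abstract}

\section{Introduction}

Two robots share a warehouse. Each has been loaded with a knowledge base, and the right-of-way rules have been broadcast to both. At a junction, a robot can rely on the rules because the other one knows them, knows that the first knows them, and so on. A robot that finds a blocked aisle should also warn the other if the other is unaware of it. But such ignorance does not follow from a list of things the other robot knows, unless the list is known to be exhaustive.

The first kind of reasoning calls for \textbf{common knowledge} in a group $G$, written $C_G\phi$. The second calls for \textbf{only knowing} \cite{Lev90}, written $O_A\phi$. This is the conjunction of $K_A\phi$ (agent $A$ knows at least $\phi$) and $M_A\phi$ ($A$ knows at most $\phi$). Since $M_A\phi$ says that $A$ deems every $\phi$-world possible, its meaning depends on which worlds exist. Cramer, Pollaci and Bogaerts \cite{CPB} used transfinite approximations, called biworlds, to build a structure $\KK^*$ with enough worlds. Their main result (Theorems 4 and 5 there) is that $\KK^*$ satisfies the usual laws of $K_A$ and $C_G$ and, for all formulas, the following two principles.
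\begin{itemize}
\item[(M)] If $\phi\not\models\psi$, then $M_A\phi\models\neg K_A\psi$.
\item[(O)] $O_A\phi$ is satisfiable, and it determines the state of $A$.
\end{itemize}

Two things are missing. First, the agents of $\KK^*$ are not introspective, although introspection is what links only knowing to autoepistemic reasoning. Negative introspection is left to future work in \cite{CPB}, and we will see that the treatment of positive introspection there is incorrect. Second, a list of valid principles does not tell us what the logic is. The difficulty is that (M) has a negative premise, so the validity of one formula depends on the satisfiability of others. Common knowledge makes this dependency circular.

We address both points. Call a formula \emph{$A$-objective} if none of its outermost modalities belongs to $A$, and \emph{$A$-free} if it does not mention $A$ at all. Sections~\ref{sec:construction} and~\ref{sec:properties} construct the epistemic states of any mixture of K, KD, K45 and KD45 agents. The remaining sections prove the following.
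\begin{itemize}
\item The states form a canonical Kripke structure. For an introspective agent $A$, (M) and (O) hold for $A$-objective formulas, and only knowing an arbitrary formula yields its autoepistemic expansions (Theorem~\ref{thm:only}).
\item The logic of this structure has a complete axiomatization (Theorem~\ref{thm:complete}). It is a conservative extension of the usual logic of common knowledge, and has the same exponential time complexity (Theorem~\ref{thm:exp}).
\item For K agents and an infinite vocabulary, it is the logic of $\KK^*$ (Theorem~\ref{thm:biworlds}). Thus the principles listed in \cite{CPB} become complete once $M_A\neg$ is declared to be a normal modality.
\item With positive introspection, (M) and (O) cannot hold for all formulas. This refutes Theorem~6 of \cite{CPB} and the conjecture that follows it. With truthfulness, they cannot even hold for all satisfiable $A$-objective formulas (Proposition~\ref{prop:limits}). They do hold for all satisfiable $A$-free formulas, in a decidable logic of S5 agents (Theorem~\ref{thm:s5}).
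\end{itemize}
For the S5 logic we obtain neither an axiomatization nor a tight complexity bound. Section~\ref{sec:related} discusses earlier work and the ideas we take from it.

\section{Construction of States}\label{sec:construction}

Fix a vocabulary $\Sigma$ of propositional letters and a finite nonempty set $\Ag$ of agents. Fix also a set $\In\subseteq\Ag$ of \emph{introspective} agents and a set $\Co\subseteq\Ag$ of \emph{consistent} agents. Put
\[ J(A)=\Ag\setminus\{A\}\ \text{ if } A\in\In,\qquad J(A)=\Ag\ \text{ otherwise},\qquad \Omega=\omega^2 . \]

Intuitively, a state of $A$ sorts \emph{views} into possible and impossible ones. A view consists of an interpretation and a state for each agent in $J(A)$. An introspective agent is certain of its own state, so that state is left out of its views. As in \cite{CPB}, we approximate both the possible and the impossible set. Unlike there, we let the two sets overlap anywhere, which makes the definition a plain recursion.

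An \emph{$A$-cover} of a set $X$ is a pair $(P,Q)$ with $P\cup Q=X$, where $P\neq\emptyset$ if $A\in\Co$.

\begin{definition}[States and views]
For $\alpha\le\Omega+1$ we define the set $S_A^\alpha$ of \emph{$\alpha$-states} and the set $X_A^\alpha=2^\Sigma\times\prod_{B\in J(A)}S_B^\alpha$ of \emph{$\alpha$-views} of $A$, together with \emph{restrictions} $|_\beta$ for $\beta\le\alpha$.
\begin{itemize}
\item $S_A^0$ has a single element.
\item $S_A^{\alpha+1}$ is the set of $A$-covers of $X_A^\alpha$, and $(P,Q)|_{\beta+1}=(P|_\beta,Q|_\beta)$.
\item For a limit $\lambda$, $S_A^\lambda$ is the set of sequences $s=(s_\alpha)_{\alpha<\lambda}$ with $s_\alpha\in S_A^\alpha$ and $s_\alpha|_\beta=s_\beta$ for $\beta\le\alpha$. We put $s|_\alpha=s_\alpha$.
\end{itemize}
The restriction of a state to a limit $\lambda$ is the sequence of its restrictions to all $\beta<\lambda$. Restriction acts on sets elementwise and on tuples componentwise, leaving the interpretation unchanged.
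\end{definition}

The \emph{states} and \emph{views} of $A$ are the members of $S_A=S_A^\Omega$ and $X_A=X_A^\Omega$.

\section{Properties of States}\label{sec:properties}

We first check that the construction is sound. We then describe states as pairs of sets of views, and show that they can be defined by circular equations.

\begin{lemma}\label{lem:onto}
For $\beta\le\alpha\le\Omega+1$, restriction is a well-defined surjection $S_A^\alpha\to S_A^\beta$, and restrictions compose.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, for all agents at once. The statement for states implies the statement for views. So restrictions of covers are covers, and composition follows from the definition. It remains to prove surjectivity.

If $\alpha$ is a limit, choose $\beta=\beta_0<\beta_1<\cdots$ with supremum $\alpha$ and extend step by step. If $\alpha=\gamma+1$, it suffices to extend each $s\in S_A^\gamma$. For $\gamma=0$ take $(X_A^0,X_A^0)$. For a successor $\gamma$ take the preimages of the two sets in $s$. For a limit $\gamma$ write $s_{\beta+1}=(P_\beta,Q_\beta)$ and put
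\begin{equation}\label{eq:branches}
P(s)=\{x\in X_A^\gamma : x|_\beta\in P_\beta\text{ for all }\beta<\gamma\},
\end{equation}
and likewise for $Q(s)$. Since $P_{\beta'}|_\beta=P_\beta$ for $\beta\le\beta'$, extending along a cofinal $\omega$-sequence gives $P(s)|_\beta=P_\beta$. Similarly $Q(s)|_\beta=Q_\beta$. For any $x$, one of $x|_\beta\in P_\beta$ and $x|_\beta\in Q_\beta$ holds for cofinally many $\beta$, and hence for all. So $(P(s),Q(s))$ is an $A$-cover extending $s$.
\end{proof}

Write $y\equiv_\alpha y'$ for $y|_\alpha=y'|_\alpha$. For $\alpha<\Omega$, the classes of $\equiv_\alpha$ are the \emph{$\alpha$-balls}. A set $Y\subseteq X_A$ is \emph{closed} if it contains every $x$ such that $x|_\alpha\in Y|_\alpha$ for all $\alpha<\Omega$. Singletons are closed, as are unions of $\alpha$-balls for a fixed $\alpha$, and finite unions of closed sets. For an $A$-cover $(P,Q)$ of $X_A$, let $\langle P,Q\rangle$ be its restriction to $\Omega$. The last case of the proof above, with $\gamma=\Omega$, gives the following description.

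\begin{proposition}\label{prop:closed}
The maps $s\mapsto(P(s),Q(s))$ and $(P,Q)\mapsto\langle P,Q\rangle$ are inverse bijections between $S_A$ and the $A$-covers of $X_A$ by closed sets. Moreover, $\langle P,Q\rangle|_{\alpha+1}=(P|_\alpha,Q|_\alpha)$ for every $A$-cover $(P,Q)$ of $X_A$ and every $\alpha<\Omega$.
\end{proposition}

A \emph{tower} is a family of sets $(Y^\alpha)_{\alpha\le\Omega}$ with surjective restriction maps that compose, such that $Y^0$ is a singleton and each limit level is the inverse limit of the lower levels. The states of an agent form a tower, and finite products of towers are towers. The next lemma is an instance of the ultrametric fixed point theorem \cite{PCR}.

\begin{lemma}\label{lem:fix}
Let $(Y^\alpha)$ be a tower. Suppose $F\colon Y^\Omega\to Y^\Omega$ is \emph{contracting}, i.e., $y\equiv_\alpha y'$ implies $F(y)\equiv_{\alpha+1}F(y')$ for all $\alpha<\Omega$. Then $F$ has a fixed point.
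\end{lemma}
\begin{proof}
We choose $z_\alpha\in Y^\alpha$, each extending the earlier ones, such that $F$ maps the nonempty set $B_\alpha\subseteq Y^\Omega$ of extensions of $z_\alpha$ into itself. There is only one choice for $z_0$. Let $z_{\alpha+1}$ be the common restriction of the members of $F(B_\alpha)$. It extends $z_\alpha$, and $F(B_{\alpha+1})\subseteq F(B_\alpha)\subseteq B_{\alpha+1}$. At a limit $\lambda$, let $z_\lambda$ be the limit of the earlier choices, so that $B_\lambda=\bigcap_{\alpha<\lambda}B_\alpha$. Then $z_\Omega$ is a fixed point.
\end{proof}

\section{The Logic}\label{sec:logic}

We use the language $\COL$ of \cite{CPB}, with slightly different primitives.

\begin{definition}[Language]
Formulas are built from letters and $\top$ by $\neg$, $\wedge$ and the operators $K_A$, $N_A$ and $C_G^A$, where $A\in G\subseteq\Ag$. We abbreviate
\[ M_A\phi=N_A\neg\phi,\quad O_A\phi=K_A\phi\wedge M_A\phi,\quad E_G\phi=\bigwedge_{A\in G}K_A\phi,\quad C_G\phi=\bigwedge_{A\in G}C_G^A\phi . \]
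The formulas $K_A\phi$, $N_A\phi$ and $C_G^A\phi$ are the \emph{atoms of $A$}. Their Boolean combinations are \emph{$A$-subjective}. Boolean combinations of letters and atoms of other agents are \emph{$A$-objective}. Let $\LL_A$ be the set of $A$-objective formulas if $A\in\In$, and the set of all formulas otherwise.
\end{definition}

The formula $C_G^A\phi$ will be equivalent to $K_A(\phi\wedge C_G\phi)$. The size of a formula is its number of distinct subformulas. To obtain a Kripke structure, we give each world a tag that splits the overlap of $P(s)$ and $Q(s)$.

\begin{definition}[Canonical structure]
A world $w$ of $\KK$ consists of a tag in $\{0,1\}$, an interpretation, and a state $s_A(w)\in S_A$ for each agent $A$. Let $x_A(w)\in X_A$ be the view contained in $w$. A world $u$ is \emph{conceivable} for $A$ at $w$ if $A\notin\In$ or $s_A(u)=s_A(w)$. With $s=s_A(w)$, we put $wR_Au$ if $u$ is conceivable, $x_A(u)\in P(s)$, and either $x_A(u)\notin Q(s)$ or $u$ has tag $1$. At $w$,
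\begin{itemize}
\item $K_A\phi$ holds if $\phi$ holds at all $R_A$-successors;
\item $N_A\phi$ holds if $\phi$ holds at all conceivable worlds that are not $R_A$-successors;
\item $C_G^A\phi$ holds if $\phi$ holds at the end of every $\bigcup_{B\in G}R_B$-path that starts with an $R_A$-edge.
\end{itemize}
Validity, satisfiability and entailment $\models$ refer to the worlds of $\KK$.
\end{definition}

For $A\notin\In$ the clause for $N_A$ is that of \cite{CPB}, and for $A\in\In$ it is Levesque's, in the multi-agent form of \cite{HL01}. The relation $R_A$ is serial for $A\in\Co$, and transitive and Euclidean for $A\in\In$.

The truth of an atom of $A$ depends only on the state of $A$. Tags therefore do not affect truth, and we drop them, writing $W=2^\Sigma\times\prod_AS_A$. For $s\in S_A$ and $x\in X_A$, let $s[x]\in W$ be $(x,s)$ if $A\in\In$, and $x$ otherwise. Then
\begin{equation}\label{eq:sem}
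\begin{aligned}
s\models K_A\phi&\iff s[x]\models\phi\text{ for all }x\in P(s),\\
s\models N_A\phi&\iff s[x]\models\phi\text{ for all }x\in Q(s).
\end{aligned}
\end{equation}

It is convenient to treat $K_A$ and $C_G^A$ as instances of one construct, which Section~\ref{sec:truth} needs in general.

\begin{definition}[Block]
A \emph{block} is a finite family $(a_i)$ of new atoms. Each $a_i$ belongs to an agent $A_i$ and has a \emph{body}
\[ b(a_i)=\theta_i\wedge\bigwedge_{j\in I_i}(\gamma_{ij}\imp a_j), \]
where $\theta_i$ and $\gamma_{ij}$ are previously constructed formulas and $A_j\in J(A_i)$ for $j\in I_i$. The \emph{approximants} of $a_i$ are $a_i^0=\top$ and $a_i^{n+1}=K_{A_i}\bigl(\theta_i\wedge\bigwedge_{j\in I_i}(\gamma_{ij}\imp a_j^n)\bigr)$. The atom $a_i$ is true if all its approximants are.
\end{definition}

Thus $a_i\Leftrightarrow K_{A_i}b(a_i)$ is valid. The atom $K_A\theta$ is a one-element block with body $\theta$. The atoms $C_G^A\theta$, for $A\in G$, form a block with bodies $\theta\wedge\bigwedge_{B\in G\cap J(A)}C_G^B\theta$. Indeed, by transitivity a path never needs two consecutive edges of the same introspective agent. We call members of blocks \emph{$K$-atoms}, and formulas $N_A\theta$ \emph{$N$-atoms} with body $\theta$.

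The \emph{depth} $d(\phi)<\Omega$ is defined as in \cite{CPB}. It is $0$ for letters and $\top$, and the maximum for Boolean combinations. The operators $K_A$ and $N_A$ add $1$. For $C_G^A\theta$ and other block members, it is the largest depth of the $\theta_i,\gamma_{ij}$ in the block, plus $\omega$.

\begin{lemma}\label{lem:depth}
If $w\equiv_{d(\phi)}w'$, then $w$ and $w'$ agree on $\phi$.
\end{lemma}
\begin{proof}
We use induction on depth and then on length. Let $d(\psi)=\alpha$ and $s\equiv_{\alpha+1}s'$. By Proposition~\ref{prop:closed}, each $s[x]$ with $x\in P(s)$ is $\equiv_\alpha$-equivalent to some $s'[x']$ with $x'\in P(s')$, and conversely. The same holds for $Q$. By \eqref{eq:sem}, $s$ and $s'$ agree on $K_A\psi$ and $N_A\psi$. Any other atom is the conjunction of its approximants, which have smaller depth.
\end{proof}

Let $\tau$ be a set of atoms of $A$. If $A\in\In$, let $\phi^\tau\in\LL_A$ result from $\phi$ by replacing each outermost atom of $A$ by $\top$ if it is in $\tau$, and by $\bot$ otherwise. If $A\notin\In$, let $\phi^\tau=\phi$. For $A\in\In$, a set $\tau$ of outermost atoms of $A$ in $\phi$ is \emph{stable} if some state satisfies $O_A\phi^\tau$ and makes exactly the members of $\tau$ true among these atoms. In other words, guessing $\tau$ and then only knowing what remains of $\phi$ confirms the guess. This is the fixed point condition behind Moore's stable expansions \cite{Moore}.

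\begin{theorem}\label{thm:only}
Let $A$ be an agent.
\begin{enumerate}
\item If $\phi,\psi\in\LL_A$ and $\phi\not\models\psi$, then $M_A\phi\models\neg K_A\psi$.
\item Let $\phi\in\LL_A$, and assume $\phi$ is satisfiable if $A\in\Co$. Then exactly one state of $A$ satisfies $O_A\phi$.
\item Let $A\in\In$ and let $\phi$ be arbitrary. The states satisfying $O_A\phi$ correspond bijectively to the stable sets $\tau$. In the state for $\tau$, a formula $\psi\in\LL_A$ is known iff $\phi^\tau\models\psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\phi\in\LL_A$, the truth of $\phi$ at $s[x]$ depends only on $x$. Let $[\phi]\subseteq X_A$ be the set of views at which it holds.

(1) If $s\models M_A\phi$, then $Q(s)$ misses $[\phi]$. So $P(s)$ contains $[\phi]$, and hence a view falsifying $\psi$.

(2) Since $P(s)\cup Q(s)=X_A$, we have $s\models O_A\phi$ iff $P(s)=[\phi]$ and $Q(s)=[\neg\phi]$. Both sets are closed by Lemma~\ref{lem:depth}, so Proposition~\ref{prop:closed} applies.

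(3) Let $\tau$ be the set of outermost atoms of $A$ in $\phi$ that are true in $s$. Then $\phi$ and $\phi^\tau$ agree at every $s[x]$, so $s\models O_A\phi$ iff $s\models O_A\phi^\tau$. Now use (2) and its proof.
\end{proof}

\begin{example}
Let $G=\In=\{A,B\}$ and $\Co=\emptyset$. For $\neg C_Gp$, the guess that $C_G^Ap$ is false leaves $\top$, and is stable. The other guess leaves $\neg C_G^Bp$, which does not entail $p$, and is not stable. So $O_A\neg C_Gp$ is satisfiable and equivalent to $O_A\top$. In the same way, $O_A(p\wedge C_Gp)$ is satisfiable and equivalent to $O_A(p\wedge C_G^Bp)$.
\end{example}

\section{Completeness and Complexity}\label{sec:complete}

We now determine the logic of $\KK$. To make sense of the negative premise of (M), we stratify the proof system by depth.

\begin{definition}[Proof system]
By recursion on $\alpha<\Omega$, let $\vdash_\alpha$ denote derivability in $\COL$ from:
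\begin{itemize}
\item propositional tautologies and modus ponens;
\item the axiom (K) and necessitation, for each $K_A$ and each $N_A$;
\item (D) $\neg K_A\bot$, for $A\in\Co$;
\item (Int) $\sigma\imp K_A\sigma\wedge N_A\sigma$, for $A\in\In$ and $A$-subjective $\sigma$;
\item (Fix) $C_G^A\phi\Leftrightarrow K_A(\phi\wedge C_G\phi)$;
\item (Ind) from $\phi\imp E_G(\phi\wedge\psi)$ infer $\phi\imp C_G\psi$;
\item (M$_\alpha$) $N_A\phi\imp\neg K_A\phi$, for $\phi\in\LL_A$ with $d(\phi)<\alpha$ and $\nvdash_{d(\phi)}\phi$.
\end{itemize}
\end{definition}

Both the completeness proof and the algorithm rest on a finite description of the satisfiable combinations of atoms, for which we need some terminology.

A \emph{stack} $\Phi$ is built from finitely many letters in finitely many steps, each adding one $N$-atom or one whole block. The body of the $N$-atom, or the formulas $\theta_i,\gamma_{ij}$ of the block, must be Boolean combinations of earlier members. Every $\COL$ formula $\phi$ is a Boolean combination over a stack of linear size whose members have depth at most $d(\phi)$.

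A \emph{type} of $A$ is a set of atoms of $A$ in $\Phi$; types of different agents are regarded as distinct. A \emph{profile} $t$ consists of a set of letters of $\Phi$ and a type $t_A$ for each agent. It assigns a truth value to each Boolean combination over $\Phi$. A \emph{system} $Z$ consists of a set $Z_A$ of types for each agent. Every state has a type, and $T=T(\Phi)$ denotes the system of these \emph{realized} types. Since states can be combined freely, the profiles of worlds are exactly the profiles with all types in $T$.

Let $\tau$ be a type of $A$. Then $Z[\tau]$ is the set of profiles $t$ with $t_B\in Z_B$ for $B\in J(A)$, and with $t_A=\tau$ if $A\in\In$. A profile is \emph{$K$-compatible} with $\tau$ if it satisfies the bodies of all $K$-atoms in $\tau$. It is \emph{$N$-compatible} if it satisfies the bodies of all $N$-atoms in $\tau$.

\begin{definition}
A type $\tau$ is \emph{exhaustive} for $Z$ if every $t\in Z[\tau]$ is $K$-compatible or $N$-compatible with $\tau$.

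Inductively, $\tau\in Z_{A_i}$ \emph{refutes} the $K$-atom $a_i$ in $Z$ if there is a $K$-compatible \emph{witness} $t\in Z[\tau]$ such that $t\not\models\theta_i$, or such that for some $j\in I_i$ we have $t\models\gamma_{ij}$ and $t_{A_j}$ refutes $a_j$ in $Z$.

The system $Z$ is \emph{supported} if for all $A$ and $\tau\in Z_A$:
\begin{itemize}
\item[(S1)] $\tau$ refutes in $Z$ every $K$-atom of $A$ in $\Phi\setminus\tau$;
\item[(S2)] the body of every $N$-atom of $A$ in $\Phi\setminus\tau$ is false in some $N$-compatible $t\in Z[\tau]$;
\item[(S3)] if $A\in\Co$, some $t\in Z[\tau]$ is $K$-compatible.
\end{itemize}
\end{definition}

By induction on the height of a refutation, its witness falsifies $b(a_i)$, and hence $a_i\notin\tau$.

\begin{lemma}[Realization]\label{lem:real}
$T$ is the largest supported system all of whose types are exhaustive for $T$.
\end{lemma}
\begin{proof}
Let $s\in S_A$ have type $\tau$. The profiles of the worlds $s[x]$ are exactly the members of $T[\tau]$. They are $K$-compatible with $\tau$ when $x\in P(s)$, and $N$-compatible when $x\in Q(s)$. This gives exhaustiveness, (S2) and (S3). If $s\not\models a_i^{n+1}$, then some $s[x]$ with $x\in P(s)$ satisfies $\neg\theta_i$ or some $\gamma_{ij}\wedge\neg a_j^n$. So (S1) follows by induction on $n$.

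Conversely, let $Z$ be supported, with all its types exhaustive for $T$. For $\tau\in Z_A$ and $x\in X_A$, let $\mathrm{pr}(x,\tau)\in T[\tau]$ be the profile given by the interpretation and the types of the states in $x$. Let $P_\tau$ and $Q_\tau$ be the sets of $x$ for which this profile is $K$-compatible and $N$-compatible with $\tau$, respectively. These sets are closed by Lemma~\ref{lem:depth}, and their union is $X_A$.

Take an unknown $y_\tau\in S_A$ for each $A$ and $\tau\in Z_A$. For $t\in Z[\tau]$, let $t(y)\in X_A$ be the view whose true letters are those of $t$ and whose states are the $y_{t_B}$, $B\in J(A)$. Consider the equations
\[ y_\tau=\bigl\langle\, P_\tau\cup\{t(y):t\in Z[\tau]\text{ $K$-compatible}\},\ Q_\tau\cup\{t(y):t\in Z[\tau]\text{ $N$-compatible}\}\,\bigr\rangle . \]
By (S3) the pairs on the right are $A$-covers, and by Proposition~\ref{prop:closed} they define a contracting map. So there is a solution by Lemma~\ref{lem:fix}. The two displayed sets are closed, so they equal $P(y_\tau)$ and $Q(y_\tau)$.

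We show that every $y_\tau$ has type $\tau$, by induction along the stack. By the induction hypothesis, on earlier members of the stack $y_\tau[x]$ agrees with $\mathrm{pr}(x,\tau)$ and $y_\tau[t(y)]$ agrees with $t$. For an $N$-atom, the claim follows from $N$-compatibility if the atom is in $\tau$, and from (S2) otherwise.

Now consider a block. We show by induction on $n$ that $a_i\in\tau$ implies $y_\tau\models a_i^n$. A view $x\in P_\tau$ gives a world satisfying $\theta_i$. If this world satisfies $\gamma_{ij}$, then the state of $A_j$ in $x$ satisfies $a_j$, and hence $a_j^n$. A $K$-compatible view $t(y)$ also gives a world satisfying $\theta_i$. If this world satisfies $\gamma_{ij}$, then $a_j\in t_{A_j}$, so $y_{t_{A_j}}\models a_j^n$. Hence $y_\tau\models a_i^{n+1}$.

If $a_i\notin\tau$, then $\tau$ refutes $a_i$, with some witness $t$. By induction on the height of the refutation, $y_\tau[t(y)]$ falsifies $b(a_i)$. So $y_\tau\not\models a_i$.
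\end{proof}

\begin{theorem}\label{thm:complete}
If $\phi$ is a $\COL$ formula and $d(\phi)\le\alpha<\Omega$, then $\models\phi$ iff $\vdash_\alpha\phi$.
\end{theorem}
\begin{proof}
We use induction on $\alpha$, and write $\vdash$ for $\vdash_\alpha$. By the induction hypothesis, the last side condition of (M$_\alpha$) says that the formula is not valid. So (M$_\alpha$) is sound by \eqref{eq:sem}. Soundness of the other axioms and rules is routine.

Suppose $\neg\phi$ is consistent, and let $\Phi$ be a stack for $\phi$ of depth at most $\alpha$. For a type $\tau$ of $A$, let $\hat\tau$ be the conjunction of its members and of the negations of the other atoms of $A$ in $\Phi$. Let $Z$ be the system of types with consistent $\hat\tau$. Some profile over $Z$ falsifies $\phi$. It therefore suffices to show $Z\subseteq T$, for which we check the conditions of Lemma~\ref{lem:real}.

\emph{Support.} Let $\tau\in Z_A$, and let $\theta$ be a Boolean combination over $\Phi$. We claim:
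\begin{equation}\label{eq:box}
\text{if every $K$-compatible $t\in Z[\tau]$ satisfies $\theta$, then }\vdash\hat\tau\imp K_A\theta .
\end{equation}
Let $\beta$ be the conjunction of the bodies of the $K$-atoms in $\tau$, together with $\hat\tau$ if $A\in\In$. By (Fix) and (Int), $\vdash\hat\tau\imp K_A\beta$. Every profile satisfying $\beta\wedge\neg\theta$ contains an inconsistent type, so $\vdash\beta\imp\theta$. This proves \eqref{eq:box}, and the analogous claim for $N_A$ is proved in the same way. Together with (D), these claims give (S2), (S3), and (S1) for atoms $K_A\theta$.

For a block $(C_G^A\theta)_{A\in G}$, let $\sigma_A$ be the disjunction of the $\hat\tau$ over all $\tau\in Z_A$ that do not refute $C_G^A\theta$. Put $\chi=\bigwedge_{A\in G}\sigma_A$. For such a $\tau$, every $K$-compatible $t\in Z[\tau]$ satisfies $\theta$, and satisfies $\sigma_B$ for $B\in G\cap J(A)$. If $A\in\In$, it also satisfies $\sigma_A$, because $t_A=\tau$. So $\vdash\sigma_A\imp K_A(\chi\wedge\theta)$ by \eqref{eq:box}. Now (Ind) gives $\vdash\chi\imp C_G\theta$, and (Fix) gives $\vdash\sigma_A\imp C_G^A\theta$. Hence a consistent type that does not refute $C_G^A\theta$ contains it. This is (S1).

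\emph{Exhaustiveness.} Suppose some $t\in T[\tau]$, with $\tau\in Z_A$, falsifies the bodies of both a $K$-atom $a\in\tau$ and an atom $N_A\eta\in\tau$. Choose a world $u$ that agrees with $t$ on the letters and on the types of the agents in $J(A)$. Then $u\not\models\eta^\tau$, and $\vdash\hat\tau\imp N_A\eta^\tau$ by (Int).

We find $\psi\in\LL_A$ with $d(\psi)<\alpha$, $u\not\models\psi$ and $\vdash\hat\tau\imp K_A\psi$. The atom $a$ is $K_A\theta$ or $C_G^A\theta$. If $t\not\models\theta$, take $\psi=\theta^\tau$. Otherwise $a=C_G^A\theta$, and $u\not\models C_G^B\theta$ for some $B\in G\cap J(A)$. Take for $\psi$ an approximant of $C_G^B\theta$ that is false at $u$. Its depth is less than $d(a)$, and $\vdash C_G^B\theta\imp\psi$ by repeated use of (Fix).

The formula $\zeta=\psi\vee\eta^\tau$ lies in $\LL_A$, has depth less than $\alpha$, and is not valid. Yet $\vdash\hat\tau\imp K_A\zeta\wedge N_A\zeta$. By (M$_\alpha$), $\hat\tau$ is inconsistent, a contradiction.
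\end{proof}

Lemma~\ref{lem:real} does not yet give an algorithm, because $T$ occurs on both sides. The next proof removes this circularity by first computing which atoms of a new block \emph{can} be false. We call a Kripke structure \emph{standard} if $R_A$ is serial for $A\in\Co$, and transitive and Euclidean for $A\in\In$.

\begin{theorem}\label{thm:exp}
\begin{enumerate}
\item A $\COL$ formula without the operators $N_A$ is valid in $\KK$ iff it is valid in all standard structures.
\item $T(\Phi)$ is computable in exponential time for every stack $\Phi$. Hence validity in $\KK$ is in EXPTIME.
\item For countably infinite $\Sigma$, validity is EXPTIME-complete for one or more K agents, for two or more K45 agents, and for two or more KD45 agents.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\KK$ is standard. Conversely, the types occurring in a standard structure form a supported system, as in the first paragraph of the proof of Lemma~\ref{lem:real}. Without $N$-atoms every type is exhaustive. So these types are realized in $\KK$.

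(2) We proceed along the stack. For letters alone, $T_A=\{\emptyset\}$. Suppose $T=T(\Phi)$ is known, $\Phi'$ is obtained from $\Phi$ in one step, and $T'=T(\Phi')$. By Lemma~\ref{lem:real}, we obtain $T'$ by starting from the types that are exhaustive for $T'$ and repeatedly deleting types that violate (S1)--(S3). This takes time polynomial in the input and the number of profiles. It remains to test exhaustiveness for $T'$ without knowing $T'$.

If the step adds an $N$-atom, then all bodies are Boolean combinations over $\Phi$, so we can test against $T$.

Suppose the step adds a block. Refutation of its atoms makes sense in $T$, since the $\theta_i,\gamma_{ij}$ are Boolean combinations over $\Phi$. For $\tau\in T_A$, let $\tau^+$ consist of $\tau$ and those new atoms of $A$ that $\tau$ does not refute in $T$. Let $Y$ be the system of these types. We claim:
\begin{itemize}
\item[(i)] every $\tau'\in T'_A$ with $\tau'\cap\Phi=\tau$ contains $\tau^+$;
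\item[(ii)] $Y\subseteq T'$.
\end{itemize}
All bodies are monotone in the new atoms. So (i) and (ii) imply that a type is exhaustive for $T'$ iff it is exhaustive for $Y$, which we can test.

Claim (i) is the argument for (S1) in Lemma~\ref{lem:real}: a new atom that is false in a state is refuted by the type of that state. For (ii) we apply Lemma~\ref{lem:real}. Given $\tau\in T_A$, choose $\tau'$ as in (i). It is exhaustive for $T'$. Its subset $\tau^+$ imposes fewer constraints, and these mention new atoms only of agents in $J(A)$. So $\tau^+$ is exhaustive for $T'$ too.

Next, for $t\in T[\tau]$ let $t^+\in Y[\tau^+]$ be obtained componentwise. If $t$ is $K$-compatible with $\tau$, then $t^+$ is $K$-compatible with $\tau^+$. Indeed, if $t^+$ falsified the body of a new atom $a_i\in\tau^+$, then $t$ would witness a refutation of $a_i$. Clearly $N$-compatibility is preserved as well. Hence all witnesses and refutations lift from $T$ to $Y$, and $Y$ is supported.

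(3) Satisfiability with common knowledge is EXPTIME-hard for one or more K agents and for two or more KD45 agents \cite{HM92}. Moreover, with $\delta=\bigwedge_A\neg K_A\bot$, a formula $\phi$ has a KD45 model iff $\phi\wedge\delta\wedge C_\Ag\delta$ has a K45 model. Now apply (1).
\end{proof}

\section{The Logic of Biworlds}\label{sec:biworlds}

In this section $\In=\Co=\emptyset$ and $\Sigma$ is infinite. We show that $\KK$ and the structure $\KK^*$ of \cite{CPB} have the same valid formulas. Let $\WW$ be the set of $\omega^2$-biworlds, which we call \emph{points}. We use only the following facts, with numbers referring to the extended version of \cite{CPB}.
\begin{itemize}
\item[(B1)] The $\alpha$-biworlds with a given interpretation, for $\alpha\le\Omega$, form a tower. The restriction of a point to $0$ is its interpretation (Definition~6, Proposition~1, Theorem~1).
\item[(B2)] The worlds of $\KK^*$ correspond to arbitrary tuples $(v,(Y_A)_A)$ of an interpretation $v$ and sets $Y_A\subseteq\WW$. Such a world restricts to a point $\langle v,(Y_A)\rangle$, and every point arises in this way. The restriction of this point to $\alpha+1$ consists of $v$ and the sets $Y_A|_\alpha$ and $(\WW\setminus Y_A)|_\alpha$ (Definitions~3 and~6, Theorem~1).
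\item[(B3)] Truth at a world depends only on its point (Proposition~6, Theorems~2 and~3).
\end{itemize}
The $R_A$-successors of $(v,(Y_A))$ are the worlds whose point lies in $Y_A$, and all worlds are conceivable. So $\langle v,(Y_A)\rangle$ satisfies $K_A\phi$ iff all points in $Y_A$ satisfy $\phi$, and it satisfies $N_A\phi$ iff all points outside $Y_A$ do. In particular, interpretations and realized types can again be combined freely.

The proof of Lemma~\ref{lem:real} does not carry over. The impossible set is now the exact complement of $Y_A$. Adding one point to $Y_A$ may leave a ball without any impossible point, and then the equations are no longer contracting. We repair this by choosing the added point in advance in each ball where this can happen.

\begin{lemma}\label{lem:realstar}
Let $\Phi$ be a stack of $\COL$ formulas, and let $T$ be the system of types realized in $\KK^*$. Let $Z$ be a supported system with nonempty components, all of whose types are exhaustive for $T$. Then every profile over $Z$ is the profile of a point.
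\end{lemma}
\begin{proof}
We use induction on the number of steps of $\Phi$; for letters alone the claim is trivial. Let $\Phi^-$ omit the last step. The hypotheses pass to the restriction of $Z$ to $\Phi^-$. So every profile over $Z$ is realized as far as $\Phi^-$ is concerned.

List the members of $\Phi$ in stack order as $\psi_1,\psi_2,\dots$, inserting the formula $C_G\theta$ just before each block $(C_G^A\theta)_{A\in G}$. The \emph{score} of a point for a profile $t$ is the length of the longest initial segment of this list on which the two agree. Choose pairwise distinct interpretations $v_t$, one for each profile $t$ over $Z$, agreeing with $t$ on the letters of $\Phi$. For a type $\tau$ in $Z$, let $F_\tau$ be the set of points whose profile is not $N$-compatible with $\tau$. By exhaustiveness, their profiles are $K$-compatible with $\tau$.

\emph{The equations.} Fix $\tau$ and $t$. Call a ball in $\WW$ \emph{thin} if it has at most one point outside $F_\tau$. In each maximal thin ball fix a point of maximal score for $t$, taking it in $F_\tau$ if possible. Let $g_{\tau t}$ send all points of that ball to the chosen point, and fix all points that lie in no thin ball. For $z=g_{\tau t}(y)$ we have:
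\begin{itemize}
\item[(a)] $z$ has the same interpretation as $y$, and at least the score of $y$;
\item[(b)] $z=y$, or $z\in F_\tau$, or $z$ has a strictly larger score than $y$.
\end{itemize}
For (b), suppose $z\ne y$ and $z\notin F_\tau$. Then $y\in F_\tau$ by thinness, so equal scores would contradict the choice of $z$.

Take an unknown point $y_t$ with interpretation $v_t$ for each profile $t$ over $Z$, and consider the equations
\[ y_t=\bigl\langle v_t,(Y_{t_A})_A\bigr\rangle,\qquad Y_\tau=F_\tau\cup\{g_{\tau t'}(y_{t'}) : t'\text{ is $K$-compatible with }\tau\}. \]
We call $g_{\tau t'}(y_{t'})$ the \emph{added point} for $t'$.

The right-hand side is contracting. Added points for different $t'$ lie in different $0$-balls, so we can consider them separately. Let $y_{t'}$ vary within an $\alpha$-ball $B$. If $B$ is thin, the added point does not change. If $B$ is not thin, every thin ball meeting $B$ is contained in $B$, so the added point stays in $B$. In that case $B$ always meets both $Y_\tau$ and its complement. Hence $Y_\tau|_\alpha$ and $(\WW\setminus Y_\tau)|_\alpha$ do not change. By (B1), (B2) and Lemma~\ref{lem:fix}, the equations have a solution.

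\emph{The profiles.} We show by induction on $k$ that every $y_t$ agrees with $t$ on $\psi_k$. By the induction hypothesis and (a), the added point for any $t'$ agrees with $t'$ on $\psi_1,\dots,\psi_{k-1}$. Letters are clear. Three cases remain.

Let $\psi_k$ be a $K$-atom of $A$, and put $\tau=t_A$. The body of $\psi_k$ is a Boolean combination of earlier formulas in the list. If $\psi_k\in\tau$, all points of $Y_\tau$ satisfy the body. Otherwise the witness of a refutation falsifies the body, and so does its added point.

Let $\psi_k=N_A\theta$, and put $\tau=t_A$. If $\psi_k\in\tau$, every point falsifying $\theta$ lies in $F_\tau\subseteq Y_\tau$. Otherwise (S2) gives an $N$-compatible profile falsifying $\theta$. Some point agrees with this profile on $\Phi^-$, and hence on the bodies of all $N$-atoms. Since $\Sigma$ is infinite, we may choose this point with an interpretation different from all $v_{t'}$. It then lies outside $Y_\tau$ and falsifies $\theta$.

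Let $\psi_k=C_G\theta$. We first show by induction on $n\ge1$ that $t\models C_G\theta$ implies $y_t\models E_G^n\theta$. Let $A\in G$ and $\tau=t_A$. The points of $F_\tau$ satisfy $\theta\wedge C_G\theta$, and so does every $K$-compatible profile $t'$. By (b), the added point for $t'$ lies in $F_\tau$, or has score at least $k$, or equals $y_{t'}$. In the first two cases it satisfies $\theta\wedge C_G\theta$. In the third it satisfies $\theta\wedge E_G^{n-1}\theta$. Hence $y_t\models E_G^n\theta$.

Finally, if $t\not\models C_G\theta$, then $t_A$ refutes $C_G^A\theta$ for some $A\in G$. We show $y_t\not\models C_G\theta$ by induction on the height of the refutation. Let $t'$ be its witness. If $t'\not\models\theta$, the added point for $t'$ falsifies $\theta$. Otherwise some $t'_B$ has a shorter refutation, so both $t'$ and $y_{t'}$ falsify $C_G\theta$. Then $y_{t'}$ has score at least $k$, and by (a) the added point falsifies $C_G\theta$ as well. In both cases $y_t\not\models C_G^A\theta$.
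\end{proof}

\begin{theorem}\label{thm:biworlds}
Let $\Sigma$ be infinite and $\In=\Co=\emptyset$. A $\COL$ formula $\phi$ is valid in $\KK^*$ iff $\vdash_{d(\phi)}\phi$, and hence iff it is valid in $\KK$. For countable $\Sigma$, validity in $\KK^*$ is EXPTIME-complete.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:complete} applies to $\KK^*$, with Lemma~\ref{lem:realstar} in place of Lemma~\ref{lem:real}. Axiom (M$_\alpha$) is sound because every world is conceivable, and the components of $Z$ are nonempty because $\neg\phi$ is consistent. The last claim follows from Theorem~\ref{thm:exp}.
\end{proof}

\begin{remark}
The hypothesis on $\Sigma$ is necessary. For finite $\Sigma$, let $\chi$ fix the value of every letter and assert $K_A\bot$ for every agent. Exactly one point satisfies $\chi$, so $K_A\neg\chi\vee M_A\chi$ is valid in $\KK^*$. In $\KK$ it fails at the state $\langle X_A,X_A\rangle$. Levesque's logic depends on the vocabulary in the same way \cite{HL01}.
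\end{remark}

\section{Truthfulness and Introspection}\label{sec:truth}

Theorem~\ref{thm:only} restricts (M) and (O) for introspective agents, and it does not cover \emph{truthful} agents, for whom $K_A\phi\imp\phi$ is valid. We first show that restrictions are unavoidable. Part (2) below adapts an example from \cite{CPB}.

\begin{proposition}\label{prop:limits}
Consider any semantics given by a set of worlds at which the Boolean connectives behave classically.
\begin{enumerate}
\item Suppose $K_A\phi\imp K_AK_A\phi$ and (M) hold for all formulas, and $\chi$ and $\neg\chi$ are satisfiable. Then one of $O_A\top$, $O_A\chi$ and $O_A\neg\chi$ is unsatisfiable.
\item Suppose $A\ne B$ are truthful, (M) holds for $A$-objective formulas, and $K_BK_Ap$ and $K_BK_A\neg p$ are satisfiable. Then $O_A\phi$ is unsatisfiable for the $A$-objective formula $\phi=K_BK_Ap\vee K_BK_A\neg p$.
\end{enumerate}
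\end{proposition}
\begin{proof}
(1) If $O_A\phi$ is satisfiable, then $\phi\models K_A\phi$. Otherwise (M) would give $O_A\phi\models\neg K_AK_A\phi$, against positive introspection. So if $O_A\chi$ and $O_A\neg\chi$ are satisfiable, every world satisfies $K_A\chi$ or $K_A\neg\chi$. By (M), $M_A\top$ excludes both.

(2) By truthfulness, $\phi$ is consistent with $p$ and with $\neg p$. So (M) gives $O_A\phi\models\neg K_Ap\wedge\neg K_A\neg p$. But truthfulness also gives $O_A\phi\models\phi$ and $\phi\models K_Ap\vee K_A\neg p$.
\end{proof}

Theorem~6 of \cite{CPB} asserts positive introspection, (M), and the satisfiability of every $O_A\phi$. Then $O_A\bot$ and $O_A\top$ show that $\chi=K_A\bot$ and its negation are satisfiable, so that theorem contradicts (1). The conjecture following it is that $O_A\phi$ is satisfiable for every $A$-free $\phi$ when agents are truthful and positively introspective. It reads $M_A\phi$ as ``every $\phi$-world is accessible'', so (M) holds. By (1) with $\chi=p$, the conjecture fails even for satisfiable $\phi$.

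We now show that the conjecture holds for satisfiable formulas, even with negative introspection, if $M_A\phi$ is read as ``every \emph{view} compatible with $\phi$ is deemed possible''. From here on $\In=\Ag$ and $\Co=\emptyset$, so $W=X_A\times S_A$ for each $A$. The idea is to let a state describe the \emph{other} members of an information cell. For $w=(x,s)$, the whole cell is then described by
\[ c_A(w)=\langle P(s)\cup\{x\},\,Q(s)\rangle . \]

\begin{definition}[The S5 structure $\FF$]
We build a forest of \emph{worlds} and \emph{cells}. For each $w\in W$ there is a root world labelled $w$. A world whose label contains a state $s$ of $A$ has a child $A$-cell labelled $s$. That cell has one child world labelled $x$ for each $x\in P(s)$.

Each world is adjacent to exactly one $A$-cell, and $R_A$ relates the worlds adjacent to the same $A$-cell. Truth $\Vdash$ of letters is read off the labels, and $K_A$ and $C_G^A$ are interpreted as usual. Put
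\[ [\phi]_A=\{x\in X_A:\text{some root }(x,s)\text{ satisfies }\phi\}. \]
A world whose $A$-cell is labelled $s$ satisfies $N_A\phi$ iff $Q(s)\cap[\neg\phi]_A=\emptyset$.
\end{definition}

Define $\rho(n)\in W$ for each world $n$ of $\FF$ as follows. For a root it is the label. If $n'$ is labelled $x'$ and is a child of the child $A$-cell of $n$, then $\rho(n')=(x',c_A(\rho(n)))$.

\begin{lemma}\label{lem:reroot}
Each world $n$ satisfies the same formulas as the root $\rho(n)$. For roots,
\begin{equation}\label{eq:s5K}
w\Vdash K_A\phi\iff (x',c_A(w))\Vdash\phi\text{ for all }x'\in P(c_A(w)).
\end{equation}
\end{lemma}
\begin{proof}
Truth is invariant under bisimulations that preserve interpretations and the $Q$-sets of cells. Let $w=(x,s)$ and $x'\in P(s)\cup\{x\}$. The trees with roots $w$ and $(x',c_A(w))$ both consist of an $A$-cell with $Q$-set $Q(s)$, to which are attached one or more copies of the tree generated by each member of $P(s)\cup\{x\}$. Relating corresponding worlds in copies of the same tree is a bisimulation of the required kind. This proves \eqref{eq:s5K}. Composing these bisimulations along the path from a root to $n$ relates $n$ to $\rho(n)$.
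\end{proof}

Call a stack \emph{normal} if the body of each atom of $A$ is $A$-objective, for every $A$.

\begin{lemma}\label{lem:translate}
For each $\COL$ formula $\phi$ one can compute a Boolean combination $\phi^*$ over a normal stack such that, for all $w\in W$, the root $w$ satisfies $\phi$ in $\FF$ iff $w\models\phi^*$ in $\KK$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. Letters and Boolean connectives are clear. Let $\phi^*$ be given over a normal stack $\Phi$. The realized types $T_A$ are computable by Theorem~\ref{thm:exp}, and we put
\[ (N_A\phi)^*=N_A\bigwedge_{\tau\in T_A}(\phi^*)^\tau . \]
This is correct because $x\in[\neg\phi]_A$ iff $x$ falsifies $(\phi^*)^\tau$ for some $\tau\in T_A$.

In $\FF$, the formula $C_G^A\phi$ says that $\phi$ holds throughout the $G$-connected component, and $K_A\phi$ is the case $G=\{A\}$. The component of a root consists of the root and its descendants through cells of agents in $G$.

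By normality, the type of $c_A(w)$ arises from that of $s_A(w)$ by deleting the $K$-atoms whose bodies are false at $w$. So for each type $\tau$ of $A$ there is a Boolean combination $\gamma_\tau$ over $\Phi$ that holds at $w$ iff $c_A(w)$ has type $\tau$. Introduce a block with an atom $a_\tau$ of $A$ for each $A\in G$ and each type $\tau$ of $A$. Its body is
\[ (\phi^*)^\tau\wedge\bigwedge_\sigma\bigl((\gamma_\sigma)^\tau\imp a_\sigma\bigr), \]
where $\sigma$ ranges over the types of the agents in $G\setminus\{A\}$. The extended stack is normal.

Suppose $n$ has a child $A$-cell labelled $s$, and $c_A(\rho(n))$ has type $\tau$. If $n'$ is a child of this cell with label $x'$, then $\rho(n')$ satisfies a Boolean combination $\theta$ over $\Phi$ iff $x'$ satisfies $\theta^\tau$. By Lemma~\ref{lem:reroot} and induction on $k$, it follows that $s\models a_\tau^k$ iff $\phi$ holds at the first $k$ generations of worlds below this cell, through cells of agents in $G$. Hence we can translate $C_G^A\phi$ as $\phi^*\wedge\bigwedge_\tau(\gamma_\tau\imp a_\tau)$, where $\tau$ ranges over the types of all agents in $G$.
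\end{proof}

\begin{theorem}\label{thm:s5}
In $\FF$, every $R_A$ is an equivalence relation, every $N_A$ is a normal modality, and the following hold.
\begin{enumerate}
\item If $\psi$ is $A$-free and $\phi$ does not entail $\psi$, then $M_A\phi$ entails $\neg K_A\psi$.
\item If $\phi$ is $A$-free and satisfiable, then $O_A\phi$ is satisfiable.
\item For every $\phi$, all worlds satisfying $O_A\phi$ agree on all $A$-subjective formulas.
\item A formula without the operators $N_A$ is valid iff it is valid in all S5 structures.
\item Validity is decidable.
\end{enumerate}
\end{theorem}
\begin{proof}
The opening claims follow from the definition. By Lemma~\ref{lem:reroot} it suffices to consider roots. The truth of an $A$-free formula at a root $(x,s)$ depends only on $x$, since its evaluation never passes through an $A$-cell.

(1) Choose a root $(x,s)$ satisfying $\phi\wedge\neg\psi$. If $w\Vdash M_A\phi$, then $x\notin Q(s_A(w))$, so $x\in P(c_A(w))$. By \eqref{eq:s5K}, $w\Vdash\neg K_A\psi$.

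(2) The set $X=[\phi]_A$ is nonempty. By Lemmas~\ref{lem:translate} and~\ref{lem:depth}, both it and its complement are closed. Let $s=\langle X,X_A\setminus X\rangle$ and $x\in X$. Then $c_A(x,s)=s$, and the root $(x,s)$ satisfies $O_A\phi$ by \eqref{eq:s5K}.

(3) Let $w\Vdash O_A\phi$ and $c=c_A(w)$. Then $P(c)\subseteq[\phi]_A$ by \eqref{eq:s5K}, and $Q(c)$ misses $[\phi]_A$. So $c=\langle[\phi]_A,X_A\setminus[\phi]_A\rangle$. By \eqref{eq:s5K}, the clause for $N_A$, and (Fix), $c$ determines all atoms of $A$ at $w$.

(4) $\FF$ is an S5 structure. Conversely, an S5-satisfiable formula has a finite S5 model \cite{HM92}. Take an unknown $y_{A,E}\in S_A$ for each agent $A$ and each $R_A$-class $E$ of this model. For a world $u$ of the model, let $w_u\in W$ consist of the interpretation of $u$ and the unknowns of its classes. By Lemma~\ref{lem:fix}, the equations $y_{A,E}=\langle\{x_A(w_u):u\in E\},X_A\rangle$ have a solution. Then $c_A(w_u)=y_{A,E}$ for $u\in E$. By \eqref{eq:s5K} and induction, $u$ and the root $w_u$ agree on all formulas without the operators $N_A$.

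(5) A formula $\phi$ is valid in $\FF$ iff $\phi^*$ is valid in $\KK$, which is decidable by Theorem~\ref{thm:exp}.
\end{proof}

\section{Related Work}\label{sec:related}

Levesque \cite{Lev90} introduced the operators $N$ and $O$ for a single K45 agent, axiomatized them, and connected them to autoepistemic logic. Our axioms (Int) and (M$_\alpha$) descend from his. Halpern and Lakemeyer \cite{HL01} treated many agents. From them we take the clause for $N_A$, the notion of an $A$-objective formula, and the observation that the possible and impossible sets may overlap. Belle and Lakemeyer \cite{BL10} gave a semantics of finite depth in which, as in our views, an agent's own state is left out. They also gave a complete axiomatization whose consistency side condition is stratified into finite levels. Our proof system continues this stratification up to $\omega^2$. None of these logics has common knowledge.

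Aucher and Belle \cite{AB15} combined common knowledge with only knowing up to a fixed finite depth. Belle and Lakemeyer \cite{BL15} removed the bound by using structures of depth $\omega$. As reported in \cite{CPB}, Van Hertum \cite{VH16} observed that $O_A\neg C_Gp$ is unsatisfiable in their semantics.

The closest work is that of Cramer, Pollaci and Bogaerts \cite{CPB}. The two-sided transfinite approximation and the depth $\omega^2$ are theirs, and they suggested autoepistemic logic as the way to handle negative introspection. One-sided hierarchies of knowledge go back to Fagin, Halpern and Vardi \cite{FHV91}, and transfinite ones were studied by Heifetz and Samet \cite{HS99}.

Elimination of types is due to Pratt \cite{Pratt}, and was applied to common knowledge by Halpern and Moses \cite{HM92}. That method suffices when satisfiability is a greatest fixed point. Here, each further realized type makes exhaustiveness harder to achieve, which is why Lemma~\ref{lem:real} and the block-by-block computation are needed.

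Our reading of $M_A$ for S5 follows the idea of maximal ignorance of Halpern and Moses \cite{HM85}. Halpern \cite{Hal93} extended that idea to many agents by means of objective trees, and found S5 much less well behaved than K45. Proposition~\ref{prop:limits}(2) is an instance of this contrast.

Only knowing is also the ``assumption'' of Brandenburger and Keisler \cite{BK06}. They showed that no belief model allows every nonempty first-order definable set to be assumed, while Zvesper and Pacuit \cite{ZP10} obtained such models for the basic modal language. Theorem~\ref{thm:only} provides one for a modal language that also has assumption and common belief.

\section{Conclusion}

We constructed canonical structures for only knowing and common knowledge with K, KD, K45 and KD45 agents. Their logics are completely axiomatized and decidable in exponential time, and they include the biworld logic over an infinite vocabulary. We also showed that introspection and truthfulness each force a restriction of (M) and (O), and we proved the restricted principles, for $A$-objective and for $A$-free formulas respectively.

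Three questions remain open. Our decision procedure for S5 may lose an exponential at each modal operator, and we know neither the exact complexity of that logic nor a natural axiomatization. We have not determined the logic of $\KK^*$ over a finite vocabulary. Finally, we have not constructed conservative extensions for agents that are positively but not negatively introspective.

\end{document}
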